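\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\roman*), leftmargin=12mm, itemsep=1.3mm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
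\newcommand{\bh}{\mathbf h}
\newcommand{\sE}{\breve E}
\newcommand{\sF}{\breve F}
\newcommand{\lace}{\mathsf e}
\newcommand{\tor}{\mathsf T}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ba}{\bar\alpha}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_i}

\begin{document}

\title[Integral Coordinates and Hopf Ideals at Roots of 1]
{Integral Coordinates and the Classification of Hopf Ideals\\
of Quantum Groups at Roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hopf algebra generated by the primitive powers of root vectors
in a De Concini-Procesi quantum group, for every simple Lie type and every root
of unity $\zeta$. It is defined over $\Z$ and is a sign twist of the coordinate
ring of a solvable group scheme. The powers of root vectors correspond to
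Chevalley coordinates, and the Artin group acts by explicit formulae. This
proves conjectures of Harper and Kerler, who treated types $\mathsf A_n$ and
$\mathsf B_2$.

We then classify all Hopf ideals of the quantum group over an arbitrary field,
whenever $\zeta^{(\alpha|\alpha)}\neq1$ for all roots $\alpha$. No grading,
centrality, or finiteness is assumed. Apart from finitely many ideals with
commutative quotient, they correspond bijectively to the closed subgroup schemes
of a solvable group that contain a certain elementary abelian 2-group. The only
exception is $\mathfrak{sl}_2$ at a fourth root of unity, for which we give a
separate classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum invariants with continuous parameters are commonly built from quotients
of a quantum group $U$ at a root of unity $\zeta$. The parameters are tied to the
subalgebra $\cZ$ generated by powers $E_\beta^{\ell_\beta}$,
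$F_\beta^{\ell_\beta}$, and $K_i^{\pm\ell_i}$, where $\ell_\beta$ is the order of
$\zeta^{(\beta|\beta)}$. Two questions about this setting are basic. The first
asks for the Hopf algebra structure of $\cZ$, in explicit coordinates and over
the smallest possible ring. The second asks which Hopf algebra quotients $U$
has. This article answers both.

If the order $k$ of $\zeta$ is odd, and prime to 3 in type $\mathsf G_2$, then
$\cZ$ is central \cite{DK}. De Concini, Kac, and Procesi \cite{DKP} identified it
over $\C$ with the coordinate ring of a solvable group
$G^\#\subset B^-\times B^+$. For even $k$ the generators of $\cZ$ commute only up
to signs, and the center of $U$ is more complicated \cite{Tan16}.

Harper and Kerler \cite{HK} took up the general case with attention to ground
rings and explicit formulae. They identify $\cZ$ with a coordinate ring in type
$\mathsf B_2$ and, for $k\not\equiv2\bmod 4$, in type $\mathsf A_n$. In the
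remaining $\mathsf A_n$ case they find a quantum matrix algebra in the sense of
\cite{AST}. For all types they attach Hopf ideals of $U$ to elements of the Weyl
group. They conjecture that the identifications hold in all types
\cite[Conjectures 7.13, 8.11]{HK}, that their word independence theorem includes
$\mathsf G_2$ \cite[Conjecture 6.20]{HK}, and that suitably normalized powers
generate a Hopf algebra over $\Z$ \cite[Conjecture D.1]{HK}.

Parts of this picture are known from other work. Over algebraically closed
fields of characteristic zero, Angiono \cite{An} shows for a much larger class of
algebras that $\cZ$ is a Hopf subalgebra with a word independent description.
The associated Lie algebra is computed in \cite{AAR}, and the associated complex
group in \cite{AAY} under a centrality assumption. Losev, Tsymbaliuk, and Vu
\cite{LTV} treat even orders by passing to a modified algebra with a twisted
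coproduct, whose Frobenius center is the coordinate ring of an open Bruhat cell.
In contrast, we keep the original Hopf algebra, include the non-commutative
cases, locate each individual generator, and work over $\Z$.

For the second question, the closest result is due to Angiono and Campagnolo
\cite{AC}. In characteristic zero they classify the root lattice graded
pre-Nichols algebras of finite growth, and hence graded quotients of the positive
part of $U$, by closed sets of roots. The Hopf ideals in \cite{HK} that are
attached to Weyl group elements are graded as well. Most Hopf ideals of $U$ are
not graded, and we are not aware of an earlier classification of all of them. The
analogous problem for quantized coordinate algebras at odd roots of unity is
solved in \cite{AG}.

\subsection{Organization and Summary of Main Results}

Section~\ref{sec:forms} introduces the rescaled root system
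$\bar\Phi=\{\ell_\beta\beta\}$, the relevant sign bicharacters, and the
De Concini-Procesi form over $\Z[\zeta]$. It also defines normalized powers
$X_\beta$ and $Y_\beta$ of root vectors. From now on $\cZ$ denotes the
\emph{subring} generated by these and the $K_i^{\pm\ell_i}$. We write
$\lace\in\{1,2,3\}$ for the lacing number of the root system $\Phi$.

In Section~\ref{sec:frob} we compute the quantum Frobenius map on PBW bases,
keeping track of all signs. It is dualized in Section~\ref{sec:coord}, where
$G^\#$ is defined over $\Z$ from the adjoint Chevalley group scheme of
$\bar\Phi$. The following combines Theorem~\ref{thm:coord},
Corollary~\ref{cor:indep}, and Proposition~\ref{prop:artin}.

\begin{Thm}\label{Thm:A}
Let $\Phi$ be of any simple Lie type and $\zeta$ of any order $k\geq1$.
\begin{enumerate}
\item The ring $\cZ$ is a Hopf algebra over $\Z$, independent of the choice of a
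convex ordering. It is isomorphic to $\Z[G^\#]$ with the usual coproduct and a
product modified by explicit signs. The $X_\beta$ and $Y_\beta$ correspond, up to
sign, to the Chevalley coordinates for the same ordering.
\item If $\cZ$ is commutative, then $\cZ\cong\Z[G^\#]$. In general, $\cZ$ depends
up to isomorphism only on $\Phi$ and $k$ modulo $4\lace$.
\item The Artin group acts on $\cZ$ by explicit formulae in these coordinates. If
$\cZ$ is commutative, the action on $\cZ\otimes\C$ comes from an action on $G^\#$
that depends only on $\bar\Phi$.
\end{enumerate}
\end{Thm}

Section~\ref{subsec:subsets} determines which sets of generators produce Hopf
ideals. The next statement summarizes Theorem~\ref{thm:subsets}.

\begin{Thm}\label{Thm:B}
Let $R$ be a commutative $\Z[\zeta]$-algebra in which $1,\ldots,\lace$ are
non-zero, and let $S^\pm\subseteq\Phi^+$. The elements $X_\beta$, $\beta\in S^+$,
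and $Y_\beta$, $\beta\in S^-$, generate a Hopf ideal of the quantum group over
$R$ if and only if the complements of $S^+$ and $S^-$ are closed in $\bar\Phi^+$.
In this case the ideal does not depend on the convex ordering.
\end{Thm}

Inversion sets yield the ideals of \cite{HK}, which are thereby identified in all
types with those of Bruhat subgroups. Theorem~\ref{Thm:A} and the results of
Section~\ref{subsec:subsets} prove the four conjectures listed above, where we
take the Cartan part to be spanned by the root lattice $Q$.

Section~\ref{sec:class} contains the classification. It uses a finite cover
$\tilde G^\#$ of $G^\#$, which accounts for the central group-like elements of
$U$. The torus of $\tilde G^\#$ contains an elementary abelian 2-group $\cG$,
which is trivial for odd $k$. The following is Theorem~\ref{thm:class}.

\begin{Thm}\label{Thm:C}
Let $U$ be the quantum group over any field that contains a root of unity $\zeta$
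of order $k\nmid 2\lace$, and assume $(\Phi,k)\neq(\mathsf A_1,4)$. Every Hopf
ideal of $U$ is exactly one of the following.
\begin{enumerate}
\item The ideal generated by the vanishing ideal of a unique closed subgroup
scheme $H$ with $\cG\subseteq H\subseteq\tilde G^\#$.
\item The kernel of the map from $U$ onto the group algebra of $Q/\Lambda$, for a
unique lattice $2Q\subseteq\Lambda\subseteq Q$.
\end{enumerate}
\end{Thm}

The pair $(\mathsf A_1,4)$ has additional Hopf ideals, all of which are listed in
Proposition~\ref{prop:A1}. The condition $k\nmid2\lace$ is the one under which
the Drinfeld-Jimbo relations can be specialized at all. For the orders
$k\mid2\lace$, Theorems~\ref{Thm:A} and \ref{Thm:B} hold, but we do not classify
all Hopf ideals.

\section{Lattices, Signs, and Integral Forms}\label{sec:forms}

This section fixes notation and states the standard facts about generic quantum
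groups that we use. It ends with the skew-commutation relations for arbitrary
roots of unity.

\subsection{The Rescaled Root System}\label{subsec:lattices}

Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_i$,
root lattice $Q$, and Weyl group $W$. Normalize the invariant form by
$(\beta|\beta)=2d_\beta$ with $d_\beta=1$ for short roots, and set
$\lace=\max d_\beta$ and $\beta^\vee=\beta/d_\beta$. Let $\zeta$ be a primitive
$k$-th root of unity, $\zeta_\beta=\zeta^{d_\beta}$, and $\ell_\beta$ the order of
$\zeta_\beta^2$. A subscript $\alpha_i$ is abbreviated to $i$.

The vectors $\bar\beta=\ell_\beta\beta$ form a root system $\bar\Phi$ with simple
roots $\ba_i$ and Weyl group $W$. It is a multiple of the coroot system if
$\lace$ divides the order of $\zeta^2$, and a multiple of $\Phi$ otherwise. Let
$\bar Q$ be its root lattice. Since $\bar Q$ is $W$-stable, $n\beta\in\bar Q$ if
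and only if $\ell_\beta\mid n$. For $\mu\in\bar Q$ we have
$(\alpha_i^\vee|\mu)=\ell_i\,m_i(\mu)$, where $m_i(\mu)\in\Z$ is the value of the
$i$-th simple coroot of $\bar\Phi$ on $\mu$.

Set $\chi(\mu,\nu)=\zeta^{(\mu|\nu)}$ and $\eta_i=\zeta_i^{\ell_i^2}\in\{\pm1\}$.
We have
\begin{equation}\label{eq:signs}
\zeta_i^{\ell_i(\ell_i-1)}=(-1)^{\ell_i-1},\qquad
(-\zeta_i)^{\ell_i}=-\eta_i\,,\qquad
\chi(\ba_i,\mu)=\eta_i^{m_i(\mu)}\quad(\mu\in\bar Q)\,.
\end{equation}
By \cite[34.1.2]{Lu93}, the quantum binomial coefficients at $\zeta_i$ satisfy,
for $a\in\Z$ and $b,t\geq0$,
\begin{equation}\label{eq:binom}
\qbin{a\ell_i}{t}=0\quad\mbox{if }\ell_i\nmid t\,,\qquad
\qbin{a\ell_i}{b\ell_i}=\eta_i^{b(a-b)}\binom ab\,.
\end{equation}
We also need the $W$-stable lattices
\[
Q_0=\{\mu\in Q:\ \chi(\mu,\nu)=1\mbox{ for all }\nu\in Q\}
\qquad\mbox{and}\qquad \tilde Q=\bar Q+Q_0\,.
\]
On $\tilde Q\times Q$ the values of $\chi$ are $\pm1$. On
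$\tilde Q\times\tilde Q$ it is alternating, and it factors through the
$\mathbb F_2$-vector space $\tilde Q/Q_0$.

A \emph{sign cocycle} on $\Lambda\in\{\bar Q,\tilde Q\}$ is a bicharacter
$\epsilon:\Lambda\times\Lambda\to\{\pm1\}$ with
$\epsilon(\mu,\nu)\epsilon(\nu,\mu)=\chi(\mu,\nu)$. The standard sign cocycle
$\epsilon_0$ on $\bar Q$ is given by
\[
\epsilon_0(\ba_i,\ba_i)=\eta_i\,,\qquad
\epsilon_0(\ba_i,\ba_j)=\chi(\ba_i,\ba_j)\,,\qquad
\epsilon_0(\ba_j,\ba_i)=1\qquad(i<j)\,.
\]
For any other sign cocycle $\epsilon$, the bicharacter $c=\epsilon\epsilon_0$ on
$\bar Q$ is symmetric. With $c_{ij}=c(\ba_i,\ba_j)$ and
$\mu=\sum_i\mu_i\ba_i$, the function
$\upsilon(\mu)=\prod_ic_{ii}^{\binom{\mu_i}{2}}\prod_{i<j}c_{ij}^{\mu_i\mu_j}$
then satisfies
\begin{equation}\label{eq:cobound}
\upsilon(\mu+\nu)=\epsilon(\mu,\nu)\epsilon_0(\mu,\nu)\,\upsilon(\mu)\upsilon(\nu)\,.
\end{equation}

\subsection{PBW Bases and the De Concini-Procesi Form}\label{subsec:PBW}

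Let $U_q$ be the Drinfeld-Jimbo algebra over $\Q(q)$ with generators $E_i$,
$F_i$, and $K^\mu$ for $\mu\in Q$. Write $K_i=K^{\alpha_i}$,
$q_\beta=q^{d_\beta}$, and $\cA=\Z[q,q^{-1}]$. We follow the conventions of
\cite{Ja}, so that
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i\,,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i\,.
\]
The Artin group acts by the automorphisms $T_i$ of \cite[8.14]{Ja}, with
$T_i(E_i)=-F_iK_i$, $T_i(F_i)=-K_i^{-1}E_i$, and $T_i(K^\mu)=K^{s_i\mu}$. The
automorphism $\omega$ that exchanges $E_i$ with $F_i$ and inverts $K^\mu$
reverses the coproduct. On elements of weight $\mu$ it satisfies
\begin{equation}\label{eq:omegaT}
\omega T_i=(-q_i)^{(\alpha_i^\vee|\mu)}\,T_i\,\omega\,.
\end{equation}

The \emph{degree} $|x|$ of a homogeneous element of $U_q^+$ is its weight, and
for $U_q^-$ it is the negative of its weight. Define
$r(x)=\sum x'\otimes x''$ on $U_q^+$ and $r(y)=\sum y'\otimes y''$ on $U_q^-$ by
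\begin{equation}\label{eq:r}
\Delta(x)=\sum x'K^{|x''|}\otimes x''\,,\qquad
\Delta(y)=\sum y''\otimes y'K^{-|y''|}\,.
\end{equation}
Then $r$ commutes with $\omega$ and is multiplicative for the product
$(a\otimes b)(c\otimes d)=q^{(|b|\,\mid\,|c|)}ac\otimes bd$. On divided powers,
$r(F_i^{(n)})=\sum_{a+b=n}q_i^{ab}F_i^{(a)}\otimes F_i^{(b)}$.

Fix a reduced word $z=(i_1,\ldots,i_M)$ of the longest element of $W$. It orders
the positive roots as $\beta_p=s_{i_1}\cdots s_{i_{p-1}}(\alpha_{i_p})$ and
defines $E_{\beta_p}=T_{i_1}\cdots T_{i_{p-1}}(E_{i_p})$, and likewise
$F_{\beta_p}$. For $\beta_p=\alpha_i$ these are $E_i$ and $F_i$. Set
$\sE_\beta=(q_\beta^{-1}-q_\beta)E_\beta$ and
$\sF_\beta=(q_\beta^{-1}-q_\beta)F_\beta$. For $\psi:\Phi^+\to\mathbb N_0$ let
\[
\sE^\psi=\sE_{\beta_M}^{\psi(\beta_M)}\cdots\sE_{\beta_1}^{\psi(\beta_1)},\qquad
F^{(\psi)}=F_{\beta_M}^{(\psi(\beta_M))}\cdots F_{\beta_1}^{(\psi(\beta_1))},
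\]
and define $\sF^\psi$ in the same way. The $F^{(\psi)}$ are a basis of the
$\cA$-algebra $\bL^-$ generated by the $F_i^{(n)}$, see \cite{Lu90} and
\cite[41.1]{Lu93}.

The skew Hopf pairing of $U_q^{\leq0}$ with $U_q^{\geq0}$ from \cite[6.12]{Ja}
has $(yK^\mu,xK^\nu)=q^{-(\mu|\nu)}(y,x)$ for $y\in U_q^-$ and $x\in U_q^+$. It
makes different degrees orthogonal, and by \cite[8.29--8.30]{Ja} the last of the
following identities holds for every $z$.
\begin{equation}\label{eq:pairing}
\begin{gathered}
(y_1y_2,x)=(y_1\otimes y_2,r(x))\,,\qquad (y,x_1x_2)=(r(y),x_1\otimes x_2)\,,\\
(F^{(\psi)},\sE^\phi)=\delta_{\psi,\phi}\prod_\beta q_\beta^{\binom{\psi(\beta)}2}.
\end{gathered}
\end{equation}
Since $U_q$ is a quotient of the Drinfeld double, we also have for
$x\in U_q^{\geq0}$ and $y\in U_q^{\leq0}$
\begin{equation}\label{eq:cross}
\sum(y_{(1)},x_{(1)})\,y_{(2)}x_{(2)}=\sum x_{(1)}y_{(1)}\,(y_{(2)},x_{(2)})\,.
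\end{equation}
This relation is compatible with products in $x$ and in $y$, so it can be checked
on generators.

Let $\bD^+$ and $\bD^-$ be the $\cA$-spans of the $\sE^\psi$ and the $\sF^\psi$.
By \eqref{eq:pairing}, $\bD^+$ is the graded dual of $\bL^-$. It is therefore
independent of $z$ and closed under the product and $r$. The same holds for
$\bD^-=\omega(\bD^+)\subseteq\bL^-$. Together with \eqref{eq:cross} this shows
that the elements $\sE^\psi K^\mu\sF^\phi$ are the basis of a Hopf algebra $\cU$
over $\cA$. It is stable under $\omega$ and the $T_i^{\pm1}$. This is the
De Concini-Procesi form, see \cite[\S12]{DP} and \cite[\S5]{HL}.

For a commutative $\Z[\zeta]$-algebra $R$ set $U_R=\cU\otimes_\cA R$, with
$q\mapsto\zeta$. If $\zeta-\zeta^{-1}$ and $[\lace]!$ are invertible in $R$, this
is the quantum group of \cite{DK,HK}. We write $\bD^\pm_\zeta$ and $\bL^-_\zeta$
for the specializations to $\Z[\zeta]$.

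\subsection{Primitive Power Generators}\label{subsec:powers}

In $U_{\Z[\zeta]}$ define
\[
X_\beta=\zeta_\beta^{-\binom{\ell_\beta}2}\sE_\beta^{\ell_\beta},\qquad
Y_\beta=\zeta_\beta^{-\binom{\ell_\beta}2}\sF_\beta^{\ell_\beta},\qquad
L_i=K^{\ba_i}.
\]
From \eqref{eq:signs} and \eqref{eq:omegaT} we get $\omega(X_i)=Y_i$,
$\omega(X_\beta)=\pm Y_\beta$, and
\begin{equation}\label{eq:TX}
T_i(X_i)=-Y_iL_i\,,\qquad T_i(Y_i)=-L_i^{-1}X_i\,.
\end{equation}
For $\Lambda\in\{\bar Q,\tilde Q\}$ let $\cZ_\Lambda$ be the subring generated by
the $X_\beta$, the $Y_\beta$, and the $K^\mu$ with $\mu\in\Lambda$. Set
$\cZ=\cZ_{\bar Q}$.

\begin{rem}\label{rem:conventions}
The coproduct in \cite{HK} is the opposite of ours. The automorphisms called
$T_i$ there are conjugate to ours under the Hopf automorphism that changes the
signs of all $E_j$ and $F_j$. The root vectors of \cite{HK} are built from their
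inverses. By \cite[Proposition 5.2]{HK} they agree up to sign with ours for the
reversed convex ordering. By \eqref{eq:signs}, the elements $\hat X_\beta$ of
\cite[Appendix D]{HK} are then our $\pm X_\beta$. None of these differences
affects the conjectures we prove.
\end{rem}

We often use the following pair of words. If $z=(i,i_2,\ldots,i_M)$ begins with
$i$, then there is a reduced word $z'=(i_2,\ldots,i_M,i^*)$ whose last root is
$\alpha_i$. For $\beta\neq\alpha_i$, the automorphism $T_i$ maps the root vectors
of $\beta$ for $z'$ to those of $s_i\beta$ for $z$.

The next lemma extends \cite[Proposition 6.7]{HK} to all orders $k$. The grading
in its proof is taken from there.

\begin{lem}\label{lem:skew}
For $\beta,\gamma\in\Phi^+$ and $\mu\in Q$ we have
\[
X_\beta\sE_\gamma=\chi(\bar\beta,\gamma)\sE_\gamma X_\beta\,,\qquad
X_\beta\sF_\gamma=\sF_\gamma X_\beta\,,\qquad
X_\beta K^\mu=\chi(\bar\beta,\mu)K^\mu X_\beta\,.
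\]
The same relations hold with $X,\sE,\sF$ replaced by $Y,\sF,\sE$.
\end{lem}

\begin{proof}
Grade $\cU$ by $Q/2Q$ with $o(E_i)=o(K_i)=\alpha_i$ and $o(F_i)=0$. The claim for
$X_\beta$ is that $X_\beta b=\chi(\bar\beta,o(b))\,bX_\beta$ for all homogeneous
$b$. Since $o\circ T_j=s_j\circ o$, it suffices to treat $\beta=\alpha_i$.

By \eqref{eq:binom} we have $\Delta(X_i)=X_i\otimes1+L_i\otimes X_i$. The part of
$\bD^-$ of degree $\ba_i$ is spanned by
$\sF_i^{\ell_i}=(q_i^{-1}-q_i)^{\ell_i}[\ell_i]_i!\,F_i^{(\ell_i)}$, and the
scalar in this expression vanishes at $\zeta$. So $X_i$ pairs to zero with
$\bD_\zeta^-$. For $x=X_i$ and $y\in\bD^-_\zeta$, relation \eqref{eq:cross} thus
reads $yX_i=X_iy$. Applying $\omega$, we see that $Y_i$ commutes with
$\bD_\zeta^+$.

Now take $z$ and $z'$ as above. The algebra $\bD^+_\zeta$ is generated by
$\sE_i$, which commutes with $X_i$, and by elements $T_i(x)$ with
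$x\in\bD^+_\zeta$ homogeneous. We have
$L_i^{-1}Y_i\,x=\chi(\ba_i,|x|)\,x\,L_i^{-1}Y_i$ and $T_i(L_i^{-1}Y_i)=-X_i$.
Hence $X_iT_i(x)=\chi(\ba_i,s_i|x|)\,T_i(x)X_i$, as required. The relation with
$K^\mu$ is clear, and the claims for $Y_\beta$ follow by applying $\omega$.
\end{proof}

Consequently, the monomials in $X_\beta$, $K^\mu$, and $Y_\beta$ form a
$\Z$-basis of $\cZ_\Lambda$, and $\cZ_\Lambda\otimes R$ embeds in $U_R$.
Moreover, $U_R$ is free over $\cZ_\Lambda\otimes R$ with basis
\begin{equation}\label{eq:basis}
\sE^\psi K^\mu\sF^\phi\,,\qquad \psi(\beta),\phi(\beta)<\ell_\beta\mbox{ for all }\beta,
\end{equation}
where $\mu$ runs through a transversal of $Q/\Lambda$ that contains $0$.

\section{The Frobenius Map on PBW Bases}\label{sec:frob}

The quantum Frobenius map is due to Lusztig \cite{Lu90,Lu93}. Versions for
arbitrary orders, and the use of sign twists to reach a classical target, can be
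found in \cite[Chapter 33]{Lu93} and \cite{Le,Ne,FTWY}. We need a version over
$\Z[\zeta]$ with exact signs on PBW elements and for the Artin group action, so
we derive it directly from a family of modules.

\subsection{Modules with Weights in \texorpdfstring{$\bar Q$}{the Rescaled Lattice}}

Let $\bar{\mathfrak g}$ be the split simple Lie algebra with root system
$\bar\Phi$ and Chevalley generators $\be_i,\bff_i,\bh_i$. Set
$\dot s_i=\exp(\be_i)\exp(-\bff_i)\exp(\be_i)$ and $\bff^{(n)}=\bff^n/n!$.

For dominant $\lambda\in\bar Q$, take the simple $U_q$-module with highest weight
vector $v_\lambda$ and specialize its lattice $\bL^-v_\lambda$ to $\Q(\zeta)$.
Let $V(\lambda)$ be the quotient by the largest proper graded subspace that is
stable under all $E_i^{(n)}$ and $F_i^{(n)}$. A vector in $V(\lambda)$ of weight
other than $\lambda$ is zero if it is killed by all $E_j^{(m)}$ with $m>0$. On a
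vector $v$ of weight $\mu$, the operators $E_j^{(m)}$ and $F_i^{(n)}$ commute for
$j\neq i$, and by \cite[23.1.3]{Lu93}
\begin{equation}\label{eq:EF}
E_i^{(m)}F_i^{(n)}v=\sum_{t\geq0}\qbin{m-n+(\alpha_i^\vee|\mu)}{t}F_i^{(n-t)}E_i^{(m-t)}v\,.
\end{equation}
By \cite[8.6, 8.13]{Ja}, the operator
\begin{equation}\label{eq:Tmod}
T_iv=\sum_{b-a-c=(\alpha_i^\vee|\mu)}(-1)^b\zeta_i^{\,b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}v
\end{equation}
satisfies $T_i(uv)=T_i(u)T_iv$. The argument for the first part of the next lemma
is modeled on \cite{Lu89}.

\begin{lem}\label{lem:modules}
Let $\lambda\in\bar Q$ be dominant.
\begin{enumerate}
\item All weights of $V(\lambda)$ lie in $\bar Q$.
\item $V(\lambda)$ is a simple $\bar{\mathfrak g}$-module of highest weight
$\lambda$, in such a way that for $v$ of weight $\mu$
\begin{equation}\label{eq:classical}
E_i^{(n\ell_i)}v=\epsilon_0(\mu,n\ba_i)\,\be_i^{(n)}v\,,\qquad
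F_i^{(n\ell_i)}v=\epsilon_0(n\ba_i,\mu)\,\bff_i^{(n)}v\,.
\end{equation}
\item For such $v$ we have $T_iv=\epsilon_0(\mu,\ba_i)^{m_i(\mu)}\,\dot s_iv$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), suppose $\kappa$ is maximal among the weights outside $\bar Q$. Its
weight space is spanned by vectors $F_i^{(n)}v$, where $v$ has weight
$\mu=\kappa+n\alpha_i\in\bar Q$, so that $\ell_i\nmid n$. Let $m>0$. By
maximality, $E_j^{(m)}F_i^{(n)}v$ vanishes unless its weight lies in $\bar Q$,
which means $j=i$ and $m\equiv n\bmod\ell_i$. In that case consider
\eqref{eq:EF}. Again by maximality, $E_i^{(m-t)}v=0$ unless
$t\equiv m\not\equiv0\bmod \ell_i$. For such $t$ the binomial coefficient
vanishes by \eqref{eq:binom}. So $F_i^{(n)}v$ is killed by all $E_j^{(m)}$ and is
zero, a contradiction.

By i), $E_i^{(n)}$ and $F_i^{(n)}$ act as zero unless $\ell_i\mid n$. Define
$\be_i$ and $\bff_i$ by \eqref{eq:classical} with $n=1$, and set
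$\bh_iv=m_i(\mu)v$. Then
\[
[\be_i,\bff_j]v=\epsilon_0(\mu,\ba_i)\,\epsilon_0(\ba_j,\mu)\,\epsilon_0(\ba_j,\ba_i)\,
[E_i^{(\ell_i)},F_j^{(\ell_j)}]v\,.
\]
This is zero for $i\neq j$. For $i=j$ and $m=m_i(\mu)$, the sign is
$\eta_i^{m+1}$ by \eqref{eq:signs}. The commutator on the right is
$\eta_i^{m-1}m\,v$ by \eqref{eq:binom} and \eqref{eq:EF}. Hence
$[\be_i,\bff_i]=\bh_i$. As $V(\lambda)$ is finite-dimensional, the Serre
relations follow from $\mathfrak{sl}_2$-theory.

By \eqref{eq:binom} we have
$(F_i^{(\ell_i)})^n=\eta_i^{\binom n2}n!\,F_i^{(n\ell_i)}$. The definition of
$\bff_i$ gives
$\bff_i^nv=\eta_i^{\binom n2}\epsilon_0(n\ba_i,\mu)(F_i^{(\ell_i)})^nv$. This
proves \eqref{eq:classical} for $F_i$, and the case of $E_i$ is the same. The
$\bar{\mathfrak g}$-module $V(\lambda)$ is generated by $v_\lambda$ and hence
simple, which proves ii).

In \eqref{eq:Tmod} only exponents $a\ell_i,b\ell_i,c\ell_i$ with $b-a-c=m$
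contribute. By \eqref{eq:signs} their coefficient is $(-\eta_i)^b\eta_i^{ac}$.
Substituting \eqref{eq:classical} multiplies it by
$\epsilon_0(\mu,\ba_i)^{a+c}\epsilon_0(\ba_i,\mu)^b\eta_i^{ab+bc+ac}$. Since
$a+c=b-m$, the product is
\[
(-1)^b\,\eta_i^{bm}\,\chi(\ba_i,\mu)^b\,\epsilon_0(\mu,\ba_i)^m
=(-1)^b\epsilon_0(\mu,\ba_i)^m.
\]
The sum of the terms $(-1)^b\be_i^{(a)}\bff_i^{(b)}\be_i^{(c)}v$ is $\dot s_iv$,
which proves iii).
\end{proof}

\subsection{The Map and Its Equivariance}

For the word $z$ set
$\bff_{\beta_p}=\Ad(\dot s_{i_1}\cdots\dot s_{i_{p-1}})\bff_{i_p}$, and define
$\be_{\beta_p}$ likewise. Up to signs these are the root vectors of a Chevalley
basis. The monomials
$\bff^{(\psi)}=\bff_{\beta_M}^{(\psi(\beta_M))}\cdots\bff_{\beta_1}^{(\psi(\beta_1))}$
are a basis of Kostant's ring $\mathbf K^-$, which is generated by the
$\bff_i^{(n)}$ \cite[\S2]{St}. The enveloping algebra of $\bar{\mathfrak g}$ acts
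faithfully on $\bigoplus_\lambda V(\lambda)$, because the matrix coefficients of
these modules span the coordinate ring of the adjoint group. For $\nu\in\bar Q$
set
\[
\sigma_i(\nu)=\epsilon_0(\nu,\ba_i)^{m_i(\nu)}.
\]

\begin{prop}\label{prop:frob}
There is a unique graded linear map
$\Fr:\bL_\zeta^-\to\mathbf K^-\otimes\Z[\zeta]$ that vanishes in degrees outside
$\bar Q$ and satisfies $yv=\epsilon_0(|y|,\mu)\Fr(y)v$ for $|y|\in\bar Q$ and all
$v\in V(\lambda)$ of weight $\mu$. It has the following properties, where terms
with a degree outside $\bar Q$ are read as zero.
\begin{enumerate}
\item $\Fr(y_1y_2)=\epsilon_0(|y_1|,|y_2|)\Fr(y_1)\Fr(y_2)$.
\item $\Delta\Fr(y)=\sum\epsilon_0(|y'|,|y''|)\Fr(y')\otimes\Fr(y'')$.
\item If $y$ and $T_i(y)$ lie in $\bL^-$ and $|y|\in\bar Q$, then
$\Fr(T_iy)=\sigma_i(|y|)\Ad(\dot s_i)\Fr(y)$.
\item If $\psi(\beta)=\ell_\beta\phi(\beta)$ for all $\beta$ and some integral
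$\phi$, then $\Fr(F^{(\psi)})=\pm\bff^{(\phi)}$. Otherwise $\Fr(F^{(\psi)})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Elements of degree outside $\bar Q$ act as zero on every $V(\lambda)$. For a
product of elements $F_i^{(n)}$, a value of $\Fr$ with the required property
exists by \eqref{eq:classical}. It is unique by faithfulness, so $\Fr$ is
well-defined and linear. Property i) follows by applying $y_1y_2$ to a weight
vector.

Let $\Theta(y)$ be the right side of ii). Using $\epsilon_0(\ba_i,\ba_i)=\eta_i$,
we find that ii) holds for $y=F_i^{(n)}$. In $\Theta(y_1y_2)$ consider a term in
which $y_1',y_1'',y_2',y_2''$ have degrees $a,b,c,d\in\bar Q$. By i), its sign is
\[
\chi(b,c)\,\epsilon_0(a+c,b+d)\,\epsilon_0(a,c)\,\epsilon_0(b,d)
=\epsilon_0(a+b,c+d)\,\epsilon_0(a,b)\,\epsilon_0(c,d)\,.
\]
So $\Theta(y_1y_2)=\epsilon_0(|y_1|,|y_2|)\Theta(y_1)\Theta(y_2)$. The same rule
holds for $\Delta\Fr$, and ii) follows.

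For iii) let $\nu=|y|$, $p=m_i(\nu)$, and $m=m_i(\mu)$. By
Lemma~\ref{lem:modules}, the identity $T_i(y)T_iv=T_i(yv)$ becomes
\[
\epsilon_0(s_i\nu,s_i\mu)\,\epsilon_0(\mu,\ba_i)^m\,\Fr(T_iy)\,\dot s_iv
=\epsilon_0(\nu,\mu)\,\epsilon_0(\mu-\nu,\ba_i)^{m-p}\,\dot s_i\Fr(y)v\,.
\]
We have
$\epsilon_0(s_i\nu,s_i\mu)=\epsilon_0(\nu,\mu)\epsilon_0(\ba_i,\mu)^p\epsilon_0(\nu,\ba_i)^m\eta_i^{mp}$.
The product of the signs on both sides is therefore
$\chi(\ba_i,\mu)^p\eta_i^{mp}\epsilon_0(\nu,\ba_i)^p=\sigma_i(\nu)$. Faithfulness
gives iii).

If $\ell_\beta\nmid n$, then $F_\beta^{(n)}$ has degree outside $\bar Q$.
Repeated use of iii) gives $\Fr(F_\beta^{(n\ell_\beta)})=\pm\bff_\beta^{(n)}$.
Together with i) this proves iv).
\end{proof}

\section{The Skew-Central Algebra as a Coordinate Ring over \texorpdfstring{$\Z$}{Z}}
\label{sec:coord}

We now transpose the Frobenius map. Viewing $\cZ$ as dual to the Frobenius map is
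an established idea, used for example in \cite{AAY,LTV}. Here it is applied to
dual PBW bases over $\Z[\zeta]$, where Proposition~\ref{prop:frob} shows that
only signs occur.

\subsection{Twisted Coordinate Rings}\label{subsec:twist}

Let $B^\pm=N^\pm\rtimes\tor$ be opposite Borel subgroups of the adjoint Chevalley
group scheme of $\bar\Phi$ over $\Z$. For $\Lambda\in\{\bar Q,\tilde Q\}$, the
torus $\tor_\Lambda=\Spec\Z[\Lambda]$ acts on $N^\pm$ through
$\tor_\Lambda\to\tor_{\bar Q}=\tor$. Define
\[
G^\#_\Lambda=\bigl\{\bigl(u^-t^{-1},\,t\,(u^+)^{-1}\bigr):\ u^\pm\in N^\pm,\ t\in\tor_\Lambda\bigr\}
\ \subseteq\ (N^-\rtimes\tor_\Lambda)\times(N^+\rtimes\tor_\Lambda)\,,
\]
and write $G^\#=G^\#_{\bar Q}$ and $\tilde G^\#=G^\#_{\tilde Q}$. The
\emph{Chevalley coordinates} for the word $z$ are given by
\[
u^-=\exp(x_{\beta_M}\bff_{\beta_M})\cdots\exp(x_{\beta_1}\bff_{\beta_1})\,,\qquad
u^+=\exp(y_{\beta_M}\be_{\beta_M})\cdots\exp(y_{\beta_1}\be_{\beta_1})\,.
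\]
Thus $\Z[N^-]=\Z[x_\beta]$ is the graded dual of $\mathbf K^-$, and its monomials
are dual to the $\bff^{(\phi)}$. Give $x_\beta$ and $y_\beta$ the degree
$\bar\beta$, and let $\theta^\mu$ be the function $t\mapsto\mu(t)$.

Let $\sum f'\otimes f''$ and $\sum g'\otimes g''$ denote the coproducts of
$f\in\Z[N^-]$ and $g\in\Z[N^+]$ in these Hopf algebras. Multiplying two points of
$G^\#_\Lambda$ shows that in $\cO_\Lambda=\Z[G^\#_\Lambda]$
\begin{equation}\label{eq:classcop}
\Delta(f)=\sum f'\theta^{|f''|}\otimes f''\,,\qquad
\Delta(g)=\sum g''\otimes g'\theta^{-|g''|}\,.
\end{equation}
Left and right translation by $\tor_\Lambda$ define a bidegree $(\lambda,\rho)$
on $\cO_\Lambda$. It is $(|f|,0)$ on $f$, it is $(0,-|g|)$ on $g$, and it is
$(\mu,\mu)$ on $\theta^\mu$. For a sign cocycle $\epsilon$ on $\Lambda$ set
\begin{equation}\label{eq:star}
a*b=\epsilon(\lambda(a),\lambda(b))\,\epsilon(\rho(a),\rho(b))\;ab\,.
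\end{equation}
This is the usual cocycle twist along a torus, as in \cite{AST}. With the
unchanged coproduct it defines a Hopf algebra $\cO^\epsilon_\Lambda$. Its
antipode is $\epsilon(\lambda,\lambda)\epsilon(\rho,\rho)$ times the original one
in bidegree $(\lambda,\rho)$.

\subsection{The Isomorphism}

\begin{thm}\label{thm:coord}
Let $\zeta$ be any root of unity, $\Lambda\in\{\bar Q,\tilde Q\}$, and $\epsilon$
a sign cocycle on $\Lambda$. There is an injective homomorphism of Hopf algebras
$\Xi:\cO^\epsilon_\Lambda\otimes\Z[\zeta]\to U_{\Z[\zeta]}$, independent of $z$,
such that for every $z$
\[
\Xi(x_\beta)=\pm X_\beta\,,\qquad \Xi(y_\beta)=\pm Y_\beta\,,\qquad
\Xi(\theta^\mu)=K^\mu.
\]
In particular, $\cZ_\Lambda=\Xi(\cO_\Lambda^\epsilon)$ is a Hopf algebra over
$\Z$ that does not depend on $z$.
\end{thm}

\begin{proof}
Define $j^+:\Z[N^-]\to\bD^+_\zeta$ by $(y,j^+(f))=\langle\Fr(y),f\rangle$ for all
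$y\in\bL^-_\zeta$. This does not involve $z$. By \eqref{eq:pairing} and
Proposition~\ref{prop:frob} iv),
\begin{equation}\label{eq:jx}
j^+(x_\beta)=c_\beta X_\beta\,,\qquad\mbox{where }\
\Fr(F_\beta^{(\ell_\beta)})=c_\beta\bff_\beta\,,\quad c_\beta=\pm1\,.
\end{equation}
Transposing Proposition~\ref{prop:frob} ii) and i) by means of \eqref{eq:pairing}
gives, for $\epsilon=\epsilon_0$,
\begin{equation}\label{eq:j}
\begin{gathered}
j^+(f_1)j^+(f_2)=\epsilon(|f_1|,|f_2|)\,j^+(f_1f_2)\,,\\
r(j^+(f))=\sum\epsilon(|f'|,|f''|)\,j^+(f')\otimes j^+(f'')\,.
\end{gathered}
\end{equation}
For general $\epsilon$, replace $j^+(f)$ by $\upsilon(|f|)j^+(f)$ with $\upsilon$
as in \eqref{eq:cobound}. Then \eqref{eq:j} holds for $\epsilon$.

Let $\omega$ also denote the automorphism of the Chevalley group scheme that
exchanges $\be_i$ and $\bff_i$. Set $j^-(g)=\omega\bigl(j^+(g\circ\omega)\bigr)$
for $g\in\Z[N^+]$. Then $j^-$ also satisfies \eqref{eq:j}. Since
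$\omega(\bff_\beta)=\pm\be_\beta$, we have $j^-(y_\beta)=\pm Y_\beta$. Now define
\[
\Xi(f*\theta^\mu*g)=j^+(f)\,K^\mu\,j^-(g)\,.
\]
By \eqref{eq:star} and \eqref{eq:j}, $\Xi$ is multiplicative on each of the three
factors. The relations between the factors are
\[
f*g=g*f\,,\qquad \theta^\mu*f=\chi(\mu,|f|)\,f*\theta^\mu,\qquad
\theta^\mu*g=\chi(\mu,|g|)\,g*\theta^\mu.
\]
They hold for the images by Lemma~\ref{lem:skew}. So $\Xi$ is an algebra
homomorphism.

Next, $f'\theta^{|f''|}=\epsilon(|f'|,|f''|)\,f'*\theta^{|f''|}$ and
$g'\theta^{-|g''|}=\epsilon(|g'|,|g''|)\,g'*\theta^{-|g''|}$. Comparing
\eqref{eq:classcop} with \eqref{eq:r} and \eqref{eq:j} thus shows that $\Xi$
preserves the coproducts of $f$ and $g$. It clearly preserves the coproduct of
$\theta^\mu$ and the counit, so it is a homomorphism of Hopf algebras. It maps
monomials to unit multiples of distinct PBW basis elements and is therefore
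injective.
\end{proof}

Restricting $\Xi$ identifies the ring $\cZ^{\geq0}$ generated by the $X_\beta$
and $L_i^{\pm1}$ with the twisted coordinate ring of $B^-$. In particular,
$\cZ^{\geq0}$ is a Hopf algebra over $\Z$, which is \cite[Conjecture D.1]{HK}.

\begin{cor}\label{cor:indep}\
\begin{enumerate}
\item If $\cZ$ is commutative, then $\cZ\cong\Z[G^\#]$ and
$\cZ^{\geq0}\cong\Z[B^-]$, with generators assigned as in
Theorem~\ref{thm:coord}.
\item Up to isomorphism, $\cZ$ and $\cZ^{\geq0}$ depend only on $\Phi$ and $k$
modulo $4\lace$.
\item Let $S$ be an initial segment of the convex ordering of $z$. The ring
generated by the $X_\beta$ with $\beta\in S$ depends only on the set $S$. The
same holds for final segments.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $\cZ$ is commutative exactly when $\chi=1$ on $\bar Q\times\bar Q$, and
then we may take $\epsilon=1$. For ii), $\cO_{\bar Q}^{\epsilon_0}$ is determined
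by the Cartan matrix of $\bar\Phi$ and the $\eta_i$. We have $\eta_i=-1$ exactly
when the order of $\zeta_i$ is $2\bmod4$. So both data depend only on $k$ modulo
$4\lace$.

For iii), the complement of $S$ is a closed set of roots and defines a subgroup
scheme $N'\subseteq N^-$. The $x_\beta$ with $\beta\in S$ generate the ring of
left $N'$-invariant functions, or right invariant functions for a final segment.
This description does not involve $z$.
\end{proof}

Parts i) and ii) prove \cite[Conjectures 7.13 and 8.11 i), iii)]{HK}. The algebra
$\cZ_w^+$ of \cite{HK} is spanned by part of a PBW basis, so it is determined by
its span over $\Q(\zeta)$. Part iii) therefore gives
\cite[Conjecture 6.20]{HK}.

\subsection{The Artin Group Action}

Let $z$ and $z'$ be the pair of words from Section~\ref{subsec:powers}, and mark
objects defined from $z'$ by a prime. Let $x_i$ and $y_i$ be the functions of
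degree $\ba_i$ that are dual to $\bff_i$ and $\be_i$. Write
$u^-=v^-\exp(x_i\bff_i)$ and $u^+=v^+\exp(y_i\be_i)$, where $v^\pm$ are products
over the other root subgroups. Define an automorphism $\tau_i$ of the scheme
$G^\#$ by
\[
\tau_i(u^-,t,u^+)=\Bigl(\exp(-y_i\theta^{\ba_i}\bff_i)\,\dot s_i^{-1}v^-\dot s_i\,,\ \
s_i(t)\,,\ \ \exp(-x_i\theta^{-\ba_i}\be_i)\,\dot s_i^{-1}v^+\dot s_i\Bigr).
\]

\begin{prop}\label{prop:artin}
The ring $\cZ$ is stable under $T_i^{\pm1}$. Under its identification with
$\cO_{\bar Q}^{\epsilon_0}$ we have, for $\beta\neq\alpha_i$,
\begin{gather*}
T_i(\theta^\mu)=\theta^{s_i\mu},\qquad T_i(x_i)=-y_i*\theta^{\ba_i},\qquad
T_i(y_i)=-\theta^{-\ba_i}*x_i\,,\\
T_i(x'_\beta)=\sigma_i(\bar\beta)\,x_{s_i\beta}\,,\qquad
T_i(y'_\beta)=\sigma_i(\bar\beta)\,\eta_i^{m_i(\bar\beta)}\,y_{s_i\beta}\,.
\end{gather*}
If $\cZ$ is commutative, there is a Hopf algebra isomorphism
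$\C[G^\#]\cong\cZ\otimes\C$ under which every $T_i$ is the pull-back along
$\tau_i$.
\end{prop}

\begin{proof}
The first line is \eqref{eq:TX}. We have $T_i(X'_\beta)=X_{s_i\beta}$ and
$\Ad(\dot s_i)\bff'_\beta=\bff_{s_i\beta}$. By Proposition~\ref{prop:frob} iii),
the signs in \eqref{eq:jx} satisfy $c_{s_i\beta}=\sigma_i(\bar\beta)c'_\beta$.
This gives $T_i(x'_\beta)$.

To pass to $y'_\beta$, apply $\omega$ and let $p=m_i(\bar\beta)$. On the quantum
side, \eqref{eq:omegaT} and \eqref{eq:signs} contribute the sign $(-\eta_i)^p$.
On the classical side, $\omega(\dot s_i)=\dot s_i^{-1}$, and $\Ad(\dot s_i^2)$
acts on the root vector by $(-1)^p$. This gives $T_i(y'_\beta)$. The formulae map
one set of generators onto another, so $T_i(\cZ)=\cZ$.

Suppose $\cZ$ is commutative. Then $\eta_i^{m_i(\nu)}=1$ for all $\nu\in\bar Q$,
and $\epsilon_0(\mu,\nu)=\prod_i\eta_i^{\mu_i\nu_i}$. In particular
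$\sigma_i=1$. Let $\kappa_i=1$ if $\eta_i=1$ and $\kappa_i=\sqrt{-1}$ otherwise.
The function $\upsilon(\mu)=\prod_i\kappa_i^{\mu_i^2}$ satisfies
\eqref{eq:cobound} for $\epsilon=1$. It is $W$-invariant, because $s_i$ changes
only $\mu_i$, and does so by an even number whenever $\eta_i=-1$. Using this
$\upsilon$ in the proof of Theorem~\ref{thm:coord} gives an isomorphism
$\C[G^\#]\cong\cZ\otimes\C$. By $W$-invariance of $\upsilon$, the displayed
formulae hold for it with ordinary products and with $\sigma_i$ and $\eta_i$
omitted. These are the formulae for the pull-back along $\tau_i$.
\end{proof}

The maps $\tau_i$ depend only on $\bar\Phi$. So in the commutative cases the
action is the one that occurs for the root system $\bar\Phi$ at the odd orders
treated in \cite{DKP}. This is \cite[Conjecture 8.11 iv)]{HK}.

\subsection{Hopf Ideals from Sets of Roots}\label{subsec:subsets}

Call $C\subseteq\Phi^+$ \emph{closed in $\bar\Phi^+$} if $\alpha,\beta\in C$ and
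$\ba+\bar\beta=\bar\gamma\in\bar\Phi$ imply $\gamma\in C$. For
$S^\pm\subseteq\Phi^+$ let $\cK(S^+,S^-)$ be the ideal of $U_R$ generated by the
$X_\beta$ with $\beta\in S^+$ and the $Y_\beta$ with $\beta\in S^-$.

\begin{thm}\label{thm:subsets}
Let $R$ be a commutative $\Z[\zeta]$-algebra. If the complements of $S^+$ and
$S^-$ are closed in $\bar\Phi^+$, then $\cK(S^+,S^-)$ is a Hopf ideal that does
not depend on $z$. Conversely, if $1,\ldots,\lace$ are non-zero in $R$ and
$\cK(S^+,S^-)$ is a coideal, then both complements are closed.
\end{thm}

\begin{proof}
Let $J\subseteq\cO_{\bar Q}\otimes R$ be the ideal generated by the corresponding
coordinates $x_\beta$ and $y_\beta$. It is the same for both products. By
Lemma~\ref{lem:skew}, $\cK(S^+,S^-)=U_R\,\Xi(J)$ is spanned by a subset of the
PBW basis.

A product of root subgroups over a closed set of positive roots is a subgroup
scheme that does not depend on the order of the factors \cite[\S3]{St}. So, if
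the complements are closed, $J$ is the vanishing ideal of a subgroup scheme of
$G^\#$ that contains $\tor$ and is independent of $z$. Being bigraded, $J$ is
also a Hopf ideal for the twisted structure. The first claim follows.

Conversely, suppose $\alpha,\beta\notin S^+$ but $\gamma\in S^+$, where
$\ba+\bar\beta=\bar\gamma$ and $\alpha$ precedes $\beta$. Then
$\bff_\alpha\bff_\beta=\bff_\beta\bff_\alpha+n\,\bff_\gamma$ with
$1\leq|n|\leq\lace$, and $\bff_\beta\bff_\alpha$ is an ordered monomial. So
$x_\alpha\theta^{\bar\beta}\otimes x_\beta$ has coefficient $n$ in
$\Delta(x_\gamma)$. Both tensor factors correspond to PBW elements outside
$\cK(S^+,S^-)$. If this ideal is a coideal, then $n=0$ in $R$. The argument for
$S^-$ is the same.
\end{proof}

For an inversion set $S=\Phi^+\cap s(-\Phi^+)$ with $s\in W$, the $x_\beta$ with
$\beta\in S$ generate the vanishing ideal of $B^-\cap\dot sB^-\dot s^{-1}$. This
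proves \cite[Conjecture 8.11 ii)]{HK}.

Not every ideal in the theorem is a sum of ideals of this kind. If $\bar\Phi$ has
type $\mathsf B_2$, its two long positive roots form a closed set. Any complement
of an inversion set that contains both also contains their midpoint, which is a
short root.

\section{Classification of Hopf Ideals}\label{sec:class}

In this section $\kk$ is any field, $\zeta\in\kk$ has order $k\nmid2\lace$, and
$U=U_\kk$. The condition on $k$ means that $\zeta_\beta^2\neq1$ for all roots. We
first construct Hopf ideals from subgroup schemes and analyze the smallest
resulting quotient. Two facts about pointed Hopf algebras then show that there
are essentially no others.

\subsection{Ideals from Subgroup Schemes}

Let $\cG=\Spec\kk[\tilde Q/Q_0]$, a subgroup of the torus of $\tilde G^\#$. It is
trivial for odd $k$, and hence in characteristic 2. Otherwise it is an elementary
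abelian 2-group. Fix a sign cocycle $\epsilon$ on $\tilde Q$ that factors through
$\tilde Q/Q_0$. By Theorem~\ref{thm:coord} we identify the Hopf subalgebra
$\tilde\cZ=\cZ_{\tilde Q}\otimes\kk$ of $U$ with $\kk[\tilde G^\#]$, equipped with
the product \eqref{eq:star}. For a closed subgroup scheme
$H\subseteq\tilde G^\#$ over $\kk$, let $J_H\subseteq\tilde\cZ$ be its vanishing
ideal.

\begin{lem}\label{lem:induced}
The Hopf ideals of $\tilde\cZ$ contained in $J_\cG$ are exactly the $J_H$ with
$H\supseteq\cG$. For these, $UJ_H=J_HU$ is a Hopf ideal of $U$ with
$UJ_H\cap\tilde\cZ=J_H$. The quotient $U/UJ_H$ is free over $\tilde\cZ/J_H$ with
basis \eqref{eq:basis}.
\end{lem}

\begin{proof}
A coideal $J\subseteq J_\cG$ is stable under left and right translation by $\cG$.
It is therefore spanned by elements that are homogeneous for the bidegree modulo
$Q_0$. On such elements the twisted and untwisted products agree up to sign, and
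so do the two antipodes. Hence $J$ is a Hopf ideal for one structure if and only
if it is one for the other. This gives the first claim.

If $a\in\tilde\cZ$ has bidegree $(\lambda,\rho)$, then Lemma~\ref{lem:skew} gives
\begin{equation}\label{eq:bidegcomm}
a\sE_\gamma=\chi(\lambda,\gamma)\sE_\gamma a\,,\qquad
a\sF_\gamma=\chi(\rho,\gamma)\sF_\gamma a\,,\qquad
aK^\mu=\chi(\lambda+\rho,\mu)K^\mu a\,.
\end{equation}
These signs depend only on the bidegree modulo $Q_0$. So $UJ_H=J_HU$, and this is
a Hopf ideal. The remaining claims follow from the basis \eqref{eq:basis}.
\end{proof}

\subsection{Two Facts about Pointed Hopf Algebras}

We call $x$ \emph{skew-primitive} if $\Delta(x)=x\otimes1+g\otimes x$ for a
group-like element $g$. A coalgebra map on a pointed coalgebra is injective as
soon as it is injective on the spaces of $(g,h)$-primitive elements
\cite[\S5.4]{Mo}. Hence
\begin{equation}\label{eq:takeuchi}
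\parbox{0.8\textwidth}{\centering every non-zero Hopf ideal of a pointed Hopf
algebra contains\\ a non-zero skew-primitive element.}
\end{equation}
The second fact is a standard consequence of faithful flatness, see \cite{Tak}.

\begin{lem}\label{lem:coinv}
Let $P$ be a pointed Hopf algebra and $B$ a Hopf subalgebra with augmentation
ideal $B^+$. Every skew-primitive element $x\in B^+P$ lies in $B$.
\end{lem}

\begin{proof}
The map $P\otimes P\to P\otimes_BP$ given by
$a\otimes c\mapsto\sum aS(c_{(1)})\otimes c_{(2)}$ vanishes on $P\otimes B^+P$.
Applying it to $\Delta(x)=x\otimes1+g\otimes x$ yields $1\otimes x=x\otimes1$ in
$P\otimes_BP$. By \cite{Ra}, $P$ is free over $B$, and hence faithfully flat. So
$x\in B$.
\end{proof}

By \eqref{eq:r}, for $x\in\bD^+$ and $y\in\bD^-$ we have
\begin{equation}\label{eq:fullcop}
\Delta(xK^\mu y)=\sum x'K^{|x''|+\mu}y''\otimes x''K^\mu y'K^{-|y''|}.
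\end{equation}
So the pair $(|x|,|y|)$ defines a coalgebra grading of $U$, and its part of
degree $(0,0)$ is the group algebra of $Q$. Thus $U$ and all of its Hopf algebra
quotients are pointed.

\subsection{The Smallest Quotient}

Let $\fu=U/UJ_\cG$. It has the basis $\sE^\psi K^\mu\sF^\phi$ with
$\psi(\beta),\phi(\beta)<\ell_\beta$ and $\mu\in Q/Q_0$. Let $\fu^\pm$ be the
images of $\bD^\pm\otimes\kk$.

Since $\zeta_\beta^2\neq1$, equation \eqref{eq:pairing} shows that
$(\sF^\psi,\sE^\phi)$ is non-zero exactly when $\psi=\phi$ and
$\psi(\beta)<\ell_\beta$ for all $\beta$. So the pairing descends to a perfect
pairing of $\fu^-$ with $\fu^+$, and \eqref{eq:cross} and \eqref{eq:fullcop} hold
in $\fu$. The automorphism $\omega$ also descends to $\fu$.

\begin{lem}\label{lem:prim}
Suppose $\xi\in\fu$ satisfies $\Delta(\xi)=\xi\otimes1+g\otimes\xi$. Then
\[
\xi=c\,(g-1)+\sum_\gamma c_\gamma\sE_\gamma+\sum_\gamma c'_\gamma K^\gamma\sF_\gamma\,,
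\]
where each summand is skew-primitive, and $K^\gamma=g$ for every positive root
$\gamma$ that occurs.
\end{lem}

\begin{proof}
We may assume that $\xi\neq0$ is homogeneous of degree $(\nu,\nu')$ for the
coalgebra grading. For degree $(0,0)$ the claim is clear. If $\nu$ and $\nu'$ are
both non-zero, consider the component of $\Delta$ in degrees
$(\nu,0)\otimes(0,\nu')$. By \eqref{eq:fullcop} it is the injective map
$xK^\mu y\mapsto xK^\mu\otimes K^\mu y$. It vanishes on $\xi$, which is
impossible.

If the degree is $(\nu,0)$, the two extreme components of \eqref{eq:fullcop} give
$\xi\in\fu^+$ and $g=K^\nu$. Hence $r(\xi)=\xi\otimes1+1\otimes\xi$. By
\eqref{eq:pairing}, $\xi$ is orthogonal to every monomial $\sF^\psi$ with at
least two factors. So $\nu$ is a root and $\xi$ is a multiple of $\sE_\nu$. In
degree $(0,\nu)$ we find in the same way that $g=K^\nu$ and that $\xi$ is a
multiple of $K^\nu\sF_\nu$.
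\end{proof}

From here until Section~\ref{subsec:A1} assume $(\Phi,k)\neq(\mathsf A_1,4)$.
This assumption enters only through the fact that
\begin{equation}\label{eq:twobeta}
2\beta\notin Q_0\qquad\mbox{for all }\beta\in\Phi\,.
\end{equation}
As $Q_0$ is $W$-stable, it suffices to check this for $\beta=\alpha_i$. If $j$ is
adjacent to $i$, then $\chi(2\alpha_i,\alpha_j)=\zeta^{-2\max(d_i,d_j)}\neq1$. In
rank one, $\chi(2\alpha_1,\alpha_1)=\zeta^4\neq1$.

\begin{prop}\label{prop:simple}
Every non-zero Hopf ideal $\bar I$ of $\fu$ contains some $\sE_j$.
\end{prop}

\begin{proof}
It suffices to find $K^\mu-1\in\bar I$ with $\mu\notin Q_0$. Indeed, its
commutator with a suitable $\sE_j$ is then a non-zero multiple of $\sE_jK^\mu$.

By \eqref{eq:takeuchi}, $\bar I$ contains a skew-primitive $\xi\neq0$, which we
write as in Lemma~\ref{lem:prim}. If no root occurs, we are done. Otherwise all
roots $\gamma$ that occur are congruent modulo $Q_0$. Conjugation by the $K^\mu$
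acts on the three parts of $\xi$ by the characters $1$, $\chi(\gamma,\cdot)$, and
$\chi(\gamma,\cdot)^{-1}$. These are distinct by \eqref{eq:twobeta}, so each part
lies in $\bar I$. Replacing $\bar I$ by the Hopf ideal $\omega(\bar I)$ if
necessary, we may assume $\xi=\sum_\gamma c_\gamma\sE_\gamma$, with every
$\sE_\gamma$ in the sum skew-primitive.

Choose $\beta$ of minimal height with $c_\beta\neq0$. For any other $\gamma$ in
the sum, no tensor factor in $\Delta(\sF_\beta)$ has degree $\gamma$. So
\eqref{eq:cross} gives $[\sE_\gamma,\sF_\beta]=0$. Therefore $\bar I$ contains
\[
[\xi,\sF_\beta]=c_\beta(\zeta_\beta-\zeta_\beta^{-1})(K^\beta-K^{-\beta})\,.
\]
Hence $K^{2\beta}-1\in\bar I$, and $2\beta\notin Q_0$ by \eqref{eq:twobeta}.
\end{proof}

\subsection{The Classification}

Sending $E_i$ and $F_i$ to zero defines a Hopf algebra map from $U_q$ onto the
group algebra of $Q/2Q$. It restricts to $\cU$ and yields surjections
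$U\to\kk[Q/\Lambda]$ for all lattices $2Q\subseteq\Lambda\subseteq Q$.

\begin{thm}\label{thm:class}
Assume $k\nmid2\lace$ and $(\Phi,k)\neq(\mathsf A_1,4)$. Let $I$ be a Hopf ideal
of $U$. Then exactly one of the following holds.
\begin{enumerate}
\item $I=UJ_H$ for a unique closed subgroup scheme $H$ with
$\cG\subseteq H\subseteq\tilde G^\#$.
\item $I$ is the kernel of $U\to\kk[Q/\Lambda]$ for a unique lattice
$2Q\subseteq\Lambda\subseteq Q$.
\end{enumerate}
All ideals of these two forms are Hopf ideals.
\end{thm}

\begin{proof}
The last statement and the uniqueness of $H$ follow from
Lemma~\ref{lem:induced}. The two cases exclude each other because
$\sE_i\notin UJ_\cG$. Let $\bar I$ be the image of $I$ in $\fu$, which is a Hopf
ideal.

Suppose first that $\bar I=0$, so $I\subseteq J_\cG U$. Then $I\cap\tilde\cZ$ is a
Hopf ideal of $\tilde\cZ$ contained in $J_\cG$. By Lemma~\ref{lem:induced} it
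equals $J_H$ for some $H\supseteq\cG$. Let $P=U/UJ_H$ and
$B=\tilde\cZ/J_H\subseteq P$. The image $I'$ of $I$ in $P$ is a Hopf ideal with
$I'\subseteq B^+P$ and $I'\cap B=0$. By Lemma~\ref{lem:coinv} it contains no
non-zero skew-primitive element. So $I'=0$ by \eqref{eq:takeuchi}, and
$I=UJ_H$.

Now suppose $\bar I\neq0$. By Proposition~\ref{prop:simple},
$\sE_j\in I+J_\cG U$ for some $j$. Let $P=U/I$, and let $B$ be the image of
$\tilde\cZ$ in $P$. The image of $\sE_j$ is skew-primitive and lies in $B^+P$. So
it lies in $B$ by Lemma~\ref{lem:coinv}. By \eqref{eq:bidegcomm} it then commutes
with all $K^{2\mu}$. On the other hand,
$K^{2\mu}\sE_jK^{-2\mu}=\chi(\mu,2\alpha_j)\sE_j$. By \eqref{eq:twobeta} we
conclude that $\sE_j\in I$.

The commutator with $\sF_j$ gives $K_j^2-1\in I$. For $i$ adjacent to $j$ we have
$\chi(2\alpha_j,\alpha_i)\neq1$, and hence $\sE_i\in I$. Since the Dynkin diagram
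is connected, $K_i^2-1\in I$ for all $i$. By \eqref{eq:twobeta}, each $\sE_\beta$
and $\sF_\beta$ is rescaled non-trivially by conjugation with some $K_i^2$, so
all of them lie in $I$. Thus $U/I$ is a Hopf algebra quotient of $\kk[Q/2Q]$,
that is, the group algebra of a quotient group.
\end{proof}

The basis \eqref{eq:basis} gives the size of all quotients.

\begin{cor}
Under the same assumptions, every non-commutative Hopf algebra quotient of $U$ is
of the form $U/UJ_H$ and maps onto $\fu$. It is finite-dimensional if and only if
$H$ is finite, and then
\[
\dim U/UJ_H=\dim\kk[H]\cdot[Q:\tilde Q]\cdot\prod_{\beta\in\Phi^+}\ell_\beta^{\,2}\,.
\]
\end{cor}

The restricted quantum group of \cite{HK} is the quotient for
$H=\tor_{\tilde Q}$. The ideals of Theorem~\ref{thm:subsets} belong to subgroups
that contain this torus.

\subsection{Type \texorpdfstring{$\mathsf A_1$}{A1} at a Fourth Root of Unity}
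\label{subsec:A1}

Let $\Phi=\mathsf A_1$ and $\zeta^2=-1$. Then $\bar Q=Q_0=2Q$, the group $\cG$ is
trivial, and $\tilde\cZ=\kk[G^\#]$ is the central subalgebra generated by $E^2$,
$F^2$, and $K^{\pm2}$. Let $\cV$ be the span of $E$ and $FK$. Every $v\in\cV$
satisfies $\Delta(v)=v\otimes1+K\otimes v$ and $Kv=-vK$.

The anticommutators $vw+wv$ with $v,w\in\cV$ are skew-primitive and lie in
$\tilde\cZ$. For example, $E\cdot FK+FK\cdot E=(K^2-1)/2\zeta$. For a subspace
$\cV'\subseteq\cV$, those with $v\in\cV'$ generate the vanishing ideal of a
subgroup scheme $G_{\cV'}\subseteq G^\#$.

\begin{prop}\label{prop:A1}
The Hopf ideals of $U$ other than the augmentation ideal are exactly the ideals
$I(\cV',H)=U\cV'+UJ_H$. Here $\cV'\subseteq\cV$ is a subspace and
$H\subseteq G_{\cV'}$ is a closed subgroup scheme, and both are uniquely
determined.
\end{prop}

\begin{proof}
Choose a basis $v_1,v_2$ of $\cV$ that extends a basis of $\cV'$. The monomials
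$v_1^av_2^bK^c$ with $a,b,c\in\{0,1\}$ are a basis of $U$ over $\tilde\cZ$.
Modulo $J_H$, the elements of $\cV'$ anticommute with $\cV$ and $K$ and have
square zero. So $I(\cV',H)$ is a Hopf ideal. Its quotient $P$ is free over
$B=\kk[H]$ on the monomials that do not involve $\cV'$. This shows that $\cV'$
and $J_H$ are the intersections of the ideal with $\cV$ and $\tilde\cZ$.

Let $I$ be a Hopf ideal other than the augmentation ideal, so that
$K-1\notin I$. Set $\cV'=I\cap\cV$ and $J_H=I\cap\tilde\cZ$. Then
$H\subseteq G_{\cV'}$ and $I\supseteq I(\cV',H)$. If $\cV'=\cV$, then
$P=\kk[Q/2Q]$ and equality holds.

Suppose $\cV'\neq\cV$ and that the image of $I$ in $P$ is non-zero. By
\eqref{eq:takeuchi} it contains a skew-primitive $\xi\neq0$, and $\xi\notin B^+P$
by Lemma~\ref{lem:coinv}. The quotient $P/B^+P$ is $\fu$ or Sweedler's
four-dimensional algebra. In either case its skew-primitive elements have the
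form $c(K-1)+v$ with $v\in\cV/\cV'$. So the ideal $I+J_\cG U$ contains such an
element that is non-zero. Taking commutators with $K$ and with $\cV$, we find
that it contains some $v\in\cV\setminus\cV'$.

By Lemma~\ref{lem:coinv}, the image of $v$ in $U/I$ lies in the image of
$\tilde\cZ$ and is therefore central. It also anticommutes with $K$, so it is
zero. This contradicts $v\notin\cV'$. Hence $I=I(\cV',H)$.
\end{proof}

\end{document}
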